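\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GW}{\mathbb{G}_n^W}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Necessary and Sufficient Weight Conditions for Bootstrap Moment Consistency in Semiparametric M-Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng (2015) proved that the exchangeably weighted bootstrap estimates the $p$-th moment of a semiparametric M-estimator consistently when the nuisance parameter converges at the root-$n$ rate and maximal inequalities of order higher than $p$ hold. We remove both restrictions. For the usual resampling schemes, an $L_1$ maximal inequality for the ordinary empirical process yields all moments. Slower nuisance rates are allowed under a no-bias condition on the score, which cannot be omitted. For every order $p$ and every tail index of the envelopes, we also find the necessary and sufficient condition on the weights. For normalized i.i.d.\ weights $\omega_i$ and the $L_1$ inequality, it is $E\omega^2\log^+\omega<\infty$ when $p=2$, and membership in the Lorentz space $L_{p,2}$ when $p>2$. Thus the standard weight conditions do not guarantee variance consistency in general. They do in regular Donsker models, including the Cox model with current status data.
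\end{abstract}

\section{Introduction}
The asymptotic variance of a semiparametric estimator usually involves an infinite dimensional projection, and standard errors are therefore often computed by the bootstrap. Cheng and Huang \cite{ch10} showed that the exchangeably weighted bootstrap reproduces the limit distribution of the Euclidean component of an M-estimator, even when the nuisance parameter converges slowly. Lin and Han \cite{lh26} recently did the same for debiased machine learning estimators. Such results do not justify bootstrap standard errors, since rare bootstrap samples can dominate a moment. This happens even for the sample median \cite{gpsb84}, and distribution consistency alone gives only conservative inference \cite{hl21}.

Convergence of bootstrap moments was studied by Arcones and Gin\'e \cite{ag91} for the mean and by Kato \cite{k11} for parametric M-estimators. The closest work to ours, and the best general semiparametric result that we know, is Theorem 1 of Cheng \cite{c15}. It gives consistency of the moments of order $p<p'$ under a global curvature condition, a root-$n$ rate for the nuisance parameter, and $L_{p'}$ maximal inequalities for the empirical process and its bootstrap version. The bootstrap inequality is verified there for weights with at least $2p'$ moments, hence more than four in the case of the variance. Cheng regards the passage from $L_1$ to $L_{p'}$ as the price of moment consistency, and leaves slower nuisance rates open.

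In this paper we show that this price need not be paid, and we settle which weights can be used. Theorem~\ref{main} needs only an $L_1$ maximal inequality, assumes no inequality for the bootstrap process, and allows slow nuisance rates. Weights with $p+\epsilon$ moments suffice for the $p$-th moment, $p\ge2$. Theorem~\ref{nec} shows that the exact weight condition of Theorem~\ref{main} is necessary over the whole range of exponents. Theorem~\ref{slow} shows that the root-$n$ rate cannot simply be deleted from Cheng's theorem: without a condition on the score, every moment of Efron's bootstrap may diverge. We then treat sieves and Donsker models, and apply the theory to the Cox model with current status data.

The argument in \cite{c15} bounds moments under the joint law of data and weights. Consistency, however, concerns conditional moments, and data sets of small probability may be discarded. We discard a different set for each shell of the parameter space, and choose it according to the tail of the weights. The resulting conditional multiplier inequality builds on two classical tools: the summation by parts behind the multiplier inequalities of \cite{pw93,vw96,hw19}, and the iteration of the Hoffmann-J{\o}rgensen inequality \cite{lt91}. The necessity theorem is in the spirit of the proof by Ledoux and Talagrand \cite{lt86} that $L_{2,1}$ is optimal in the multiplier central limit theorem. For uniformly bounded classes, conditional concentration inequalities have recently been obtained by Maillard and Saumard \cite{ms26}.

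\section{Preliminary}
\subsection{Semiparametric M-Estimation}
Let $X_1,X_2,\ldots$ be i.i.d.\ with law $P$, let $\Pn$ be the empirical measure, and put $\G_n=\sqrt n(\Pn-P)$. The parameter is $h=(\theta,\eta)\in\Theta\times\mathcal H$, where $\Theta\subset\mathbb R^d$, and its true value is $h_0=(\theta_0,\eta_0)$. Given a distance $d$ on $\mathcal H$ and a criterion $m(\theta,\eta)$, write
\[
\rho(h)=\|\theta-\theta_0\|\vee d(\eta,\eta_0),\qquad m_h=m(\theta,\eta)-m(\theta_0,\eta_0),\qquad \N_\delta=\{m_h:\rho(h)\le\delta\}.
\]
The M-estimator $\wh h=(\wh\theta,\wh\eta)$ maximizes $\Pn m_h$.

For a class $\F$ of real or vector valued functions, $\|\cdot\|_\F$ is the supremum norm over $\F$. We assume that the estimators are measurable, and so are the maps $(w,x)\mapsto\|\sum_{i\le k}w_i(\delta_{x_i}-P)\|_\F$ for the classes that occur. The constants hidden in $\lesssim$ never depend on the sample size.

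\subsection{Exchangeably Weighted Bootstrap}
The weights $W_{n1},\ldots,W_{nn}$ are independent of the data. We write $P_W,E_W$ for integration over the weights with the data fixed, $P_X,E_X$ for the reverse, and $P_{XW},E_{XW}$ for the joint law. The following conditions of Pr{\ae}stgaard and Wellner \cite{pw93} are in force throughout.
\begin{enumerate}
\item[W1.] The weights are exchangeable.
\item[W2.] They are nonnegative and sum to $n$.
\item[W3.] $\sup_n\|W_{n1}\|_{2,1}<\infty$, where $\|W\|_{2,1}=\int_0^\infty P_W(W>u)^{1/2}du$.
\item[W4.] $\lim_{\lambda\to\infty}\limsup_n\sup_{u\ge\lambda}u^2P_W(W_{n1}>u)=0$.
\item[W5.] $n^{-1}\sum_i(W_{ni}-1)^2\to c^2$ in probability, for some $c>0$.
\end{enumerate}
They are checked in \cite{pw93} for the schemes below.

\medskip
{\it Example 1. i.i.d.-Weighted Bootstraps.} Here $W_{ni}=\omega_i/\bar\omega_n$, where the $\omega_i$ are i.i.d.\ copies of a positive nondegenerate variable $\omega$ with $\|\omega\|_{2,1}<\infty$. Exponential $\omega$ gives the Bayesian bootstrap.

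{\it Example 2. Multinomial and Bounded Weights.} The weights of Efron's bootstrap, the double bootstrap and the Polya--Eggenberger bootstrap are multinomial given cell probabilities $(\pi_1,\ldots,\pi_n)$. These are respectively uniform, proportional to Efron weights, and symmetric Dirichlet. The hypergeometric bootstrap and the jackknife that deletes a fixed proportion of the sample have bounded weights.

\medskip
Put $\Pn^*=n^{-1}\sum_iW_{ni}\delta_{X_i}$ and $\GW=\sqrt n(\Pn^*-P)$. The bootstrap estimator $\wh h^*=(\wh\theta^*,\wh\eta^*)$ maximizes $\Pn^*m_h$. Of the two maximizations, our positive results use only
\begin{equation}\label{basic}
\Pn m_{\wh h}\ge0,\qquad \Pn^*m_{\wh h^*}\ge0 .
\end{equation}
Let $T_n^*=(\sqrt n/c)(\wh\theta^*-\wh\theta)$, and let $\Longrightarrow$ denote weak convergence given the data, in probability. The bootstrap is {\it distribution consistent} if, for some $T\sim N(0,\Sigma)$,
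\begin{equation}\label{dist}
\sqrt n(\wh\theta-\theta_0)\overset{d}{\longrightarrow}T\quad\text{and}\quad T_n^*\Longrightarrow T.
\end{equation}
Under W1--W5 this holds for sample means with finite variance \cite{pw93}. The bootstrap is {\it moment consistent of order $p>0$} if
\begin{equation}\label{mom}
E_Wg(T_n^*)\overset{P_X}{\longrightarrow}Eg(T)\quad\text{for every continuous $g$ with }|g(x)|\lesssim1+\|x\|^p.
\end{equation}
The bootstrap variance estimate is $\wh\Sigma^*=E_WT_n^*T_n^{*\prime}$.

Finally, let $W_{(1)}\ge\cdots\ge W_{(n)}\ge W_{(n+1)}=0$ be the ordered weights. Their empirical $L_{2,1}$ norm is
\[
R_n=\int_0^\infty\Big(\frac{\#\{i:W_{ni}>u\}}n\Big)^{1/2}du=\sum_{k=1}^n\sqrt{\frac kn}\,(W_{(k)}-W_{(k+1)})=\sum_{k=1}^n\frac{\sqrt k-\sqrt{k-1}}{\sqrt n}\,W_{(k)}.
\]
By Minkowski's and Markov's inequalities, for every $s>2$,
\begin{equation}\label{R}
1\le\Big(\frac1n\sum_iW_{ni}^2\Big)^{1/2}\le R_n\le\frac s{s-2}\Big(\frac1n\sum_iW_{ni}^s\Big)^{1/s},\qquad (E_WR_n^2)^{1/2}\le\|W_{n1}\|_{2,1}.
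\end{equation}

\section{Main Results: Bootstrap Moment Consistency}
We first identify the form of uniform integrability that is required. For a nonnegative function $S$ of the data and the weights, put
\[
\Lambda_p(S,\lambda)=E_X\big[1\wedge E_WS^p1\{S>\lambda\}\big].
\]
Write $S_n\in\U_p$ if $\lim_{\lambda\to\infty}\limsup_n\Lambda_p(S_n,\lambda)=0$. The following conditional form of Vitali's theorem refines Lemma 2.1 of \cite{k11}.

\begin{lemma}\label{vitali}
Under \eqref{dist}, the following are equivalent: {\rm(a)} $\|T_n^*\|\in\U_p$; {\rm(b)} \eqref{mom} holds; {\rm(c)} $E_W\|T_n^*\|^p\to E\|T\|^p$ in probability.
\end{lemma}

For $q\ge2$, we measure the size of a class by an $L_1$ maximal bound together with the tail of its centered envelope:
\[
|\F|_q=\sup_{k\ge1}E_X\|\G_k\|_\F+\sup_{y>0}\,y\,P_X(\|\G_1\|_\F>y)^{1/q}.
\]
For $q=2$ the second term is redundant, because $|\F|_2\le7\sup_kE_X\|\G_k\|_\F$ by Lemma~\ref{env}. The conditions on the model involve exponents $q\ge2$ and $\kappa\in[1,2]$, and constants $K\ge1$ and $\delta_0\in(0,1]$.
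\begin{enumerate}
\item[M1.] $Pm_h\le-\rho(h)^2/K$ for all $h$.
\item[M2.] $|\N_\delta|_q\le K(\delta\vee\delta^{2-\kappa})$ for all $\delta>0$.
\item[M3.] There is a class $\Psi=\{\psi_h:\rho(h)\le\delta_0\}$ of $\mathbb R^d$-valued functions with $|\Psi|_q\le K$ such that
\[
\|\theta-\theta_0\|\le K\{\|P\psi_h\|+\rho(h)^\kappa\}\quad\text{for }\rho(h)\le\delta_0,
\]
and the estimators satisfy
\begin{equation}\label{score}
\|\Pn\psi_{\wh h}\|\le K/\sqrt n\ \text{ if }\rho(\wh h)\le\delta_0,\qquad \|\Pn^*\psi_{\wh h^*}\|\le K/\sqrt n\ \text{ if }\rho(\wh h^*)\le\delta_0.
\end{equation}
\end{enumerate}
The condition on the weights is stated in terms of $\wt W_{ni}=n^{1/q-1/2}W_{ni}$, which equals $W_{ni}$ when $q=2$.
\begin{enumerate}
\item[W6$(p,q)$.] The sequence $R_n^p$ is uniformly integrable. If $p=q$, so is $\wt W_{n1}^{\,q}\log^+\wt W_{n1}$. If $p>q$, then
\[
\lim_{\lambda\to\infty}\limsup_n\int_\lambda^\infty u^{q-1}P_W(\wt W_{n1}>u)^{q/p}\,du=0.
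\]
\end{enumerate}
By \eqref{R}, this condition is automatic when $p<2$. For $p\ge2$ it holds, whatever $q$ is, if $\sup_nE_WW_{n1}^{p+\epsilon}<\infty$ for some $\epsilon>0$.

\begin{theorem}\label{main}
Let $p>0$ and $q\ge2$. Suppose that W1--W5, W6$(p,q)$ and M1--M3 hold. If the bootstrap is distribution consistent, then it is moment consistent of order $p$.
\end{theorem}

\begin{theorem}\label{nec}
Let $p>0$ and $q\ge2$. Suppose that the weights satisfy W1--W5 but not W6$(p,q)$. Then there is a model, not depending on $n$ and satisfying M1--M3 with this $q$ and $\kappa=1$, in which the bootstrap is distribution consistent but not moment consistent of order $p$.
\end{theorem}

The setting of \cite{c15} is $\kappa=1$. Then M3 is void, since we may take $\psi_h=0$, and M1 is Cheng's curvature condition. His $L_{p'}$ inequality for $\G_n$ implies M2 with $q=p'\vee2$. Thus in his range $p<p'$, the exact requirement on the weights is uniform integrability of $R_n^p$. (For $p<q$ the counterexample can be chosen to satisfy the maximal inequalities of all orders; see the end of Appendix~\ref{pfnec}.) His second inequality, for the bootstrap process, is a joint restriction on model and weights which we do not assume. More importantly, $p$ is no longer limited by $q$. For weights with bounded moments of all orders, the curvature condition and
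\[
\sup_kE_X\|\G_k\|_{\N_\delta}\lesssim\delta
\]
turn distribution consistency into consistency of every moment.

For $\kappa>1$, Condition M2 corresponds to the nuisance rate $n^{-1/(2\kappa)}$. In the most useful case, $\kappa=q=2$, it holds as soon as $E_X\|\G_k\|_{\{m_h\}}$ is bounded. Condition M3 is then the familiar requirement that the bias of the efficient score be of second order, as used for distribution consistency in \cite{ch10}. One might hope that M3 becomes superfluous once \eqref{dist} is assumed. It does not.

\begin{theorem}\label{slow}
For every $\kappa\in(1,2]$ there is a model satisfying M1, and M2 for all $q$, in which Efron's bootstrap is distribution consistent but $E_W|T_n^*|^p\to\infty$ in probability for every $p>0$.
\end{theorem}

For weights with all moments, the method extends to sieves and to arbitrary polynomial rates. In the next theorem $\mathcal H$, $h_0$, $m_h$ and $\psi_h$ may depend on $n$, and $\Psi_\delta=\{\psi_h:\rho(h)\le\delta\wedge\delta_0\}$.

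\begin{theorem}\label{sieve}
Assume W1--W5, \eqref{dist}, \eqref{score}, and $\sup_nE_WW_{n1}^s<\infty$ for all $s>0$. Let $\alpha<2$, $\beta,\gamma>0$ and $0<\delta_n\le Kn^{-\gamma}$. Suppose that M1 holds for $\rho(h)\ge\delta_n$, and that for all $k\le n$ and $\delta\ge\delta_n$,
\begin{gather*}
E_X\|\G_k\|_{\N_\delta}\le K\sqrt n\,\delta_n^2(\delta/\delta_n)^\alpha,\qquad E_X\|\G_k\|_{\Psi_\delta}\le K(\delta/\delta_n)^\beta,\\
\|\theta-\theta_0\|\le K\|P\psi_h\|+Kn^{-1/2}(\delta/\delta_n)^\beta\quad\text{for }\rho(h)\le\delta\wedge\delta_0 .
\end{gather*}
Then the bootstrap is moment consistent of every order.
\end{theorem}

The models behind Theorems~\ref{nec} and~\ref{slow} are built for the purpose. They mark the limits of Conditions M1--M3, and a particular model may need less. In regular Donsker models, the variance is consistent without W6, and \eqref{dist} need not be assumed.

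\begin{theorem}\label{donsker}
Assume W1--W5 and M1. Suppose that
\begin{enumerate}
\item[\rm(i)] $\mathcal M=\{m_h:h\in\Theta\times\mathcal H\}$ and the coordinates of $\Psi=\{\psi_h:\rho(h)\le\delta_0\}$ are Donsker classes with square integrable envelopes;
\item[\rm(ii)] $Pm_h^2+P\|\psi_h-\psi_{h_0}\|^2\to0$ as $\rho(h)\to0$;
\item[\rm(iii)] $\|P\psi_h+Q(\theta-\theta_0)\|\lesssim\rho(h)^2$ for $\rho(h)\le\delta_0$, where $Q$ is a nonsingular matrix;
\item[\rm(iv)] \eqref{score} holds with $0$ in place of $K/\sqrt n$.
\end{enumerate}
Then \eqref{dist} holds with $\Sigma=Q^{-1}P(\psi_{h_0}\psi_{h_0}')(Q^{-1})'$, and the bootstrap is moment consistent of order $2$. It is moment consistent of order $p>2$ if W6$(p,2)$ holds.
\end{theorem}

The distributional part of Theorem~\ref{donsker} is essentially known \cite{ch10}. The following consequence is immediate from Slutsky's lemma and its conditional version.

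\begin{corollary}
Under the conditions of Theorem~\ref{main} with $p=2$, or those of Theorem~\ref{sieve} or~\ref{donsker}, $\wh\Sigma^*\to\Sigma$ in probability. If $\Sigma$ is nonsingular, the Wald and $t$-type confidence intervals for the coordinates of $\theta_0$ that are studentized by $\wh\Sigma^*$ have asymptotically exact coverage.
\end{corollary}

We close this section by working out W6 in the examples.

\medskip
{\it Example 1 (Continued).} Normalize so that $E\omega=1$. Then $W_{n1}\to\omega_1$ almost surely, and Chernoff's bound for $P_W(\bar\omega_n<1/2)$ gives an $a>0$ with
\begin{equation}\label{iid}
P_W(W_{n1}>u)\le P_W(\omega>u/2)+e^{-an}1\{u<n\}.
\end{equation}
We claim that
\[
\text{W6}(2,2)\iff E\omega^2\log^+\omega<\infty,\qquad
\text{W6}(p,2)\iff\int_0^\infty uP_W(\omega>u)^{2/p}du<\infty\quad(p>2).
\]
Necessity follows from Fatou's lemma. In the other direction, \eqref{iid} gives the tail requirements in W6, and it remains to consider $R_n^p$. For $p=2$, use \eqref{iid} in the bound $\{E_W(R_n-\lambda)_+^2\}^{1/2}\le\int_\lambda^\infty P_W(W_{n1}>u)^{1/2}du$. For $p>2$, the integral condition says that $\omega\in L_{p,2}\subset L_p$. Hence $W_{n1}^p$ is uniformly integrable, and so is $R_n^p\lesssim n^{-1}\sum_iW_{ni}^p$.

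In particular, let $P_W(\omega=e^{k^3})$ be proportional to $k^{-4}e^{-2k^3}$, $k\ge1$. Then $\|\omega\|_{2,1}\lesssim\sum k^{-2}<\infty$, whereas $E\omega^2\log\omega=\infty$. By Theorem~\ref{nec}, Conditions W1--W5, M1--M3 and distribution consistency do not imply variance consistency.

{\it Example 2 (Continued).} The $k$-th factorial moment of a multinomial weight is at most $E(n\pi_1)^k$. In the three schemes, $n\pi_1$ is $1$, an Efron weight, or $n$ times a Beta$(a,(n-1)a)$ variable. So all the weights of this example have bounded moments of every order, and W6$(p,q)$ holds for all $p$ and $q$.

\section{Cox Regression Model with Current Status Data}
A subject with covariate $Z$ is examined once, at a time $Y\in[y_0,y_1]$, and $\Delta$ indicates whether failure has already occurred. We observe $X=(Y,\Delta,Z)$. Under the Cox model with cumulative baseline hazard $\eta$, the conditional likelihood of $\Delta$ is
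\[
p_h=F(s_h)^\Delta\{1-F(s_h)\}^{1-\Delta},\qquad F(s)=1-e^{-s},\qquad s_h=e^{\theta'Z}\eta(Y).
\]
The maximum likelihood estimator of $\eta$ converges at the cube-root rate \cite{h96}, so this model lies outside the scope of \cite{c15}.

Let $\Theta$ be compact with $\theta_0$ in its interior. Let $\mathcal H$ consist of the nondecreasing maps $[y_0,y_1]\to[0,M]$, and let $d$ be the $L_2$ distance under the law of $Y$. Assume that $Z$ is bounded and $E\,\mathrm{Var}(Z\mid Y)$ is positive definite. Assume that $\eta_0$ has a continuous positive derivative, with $\eta_0(y_0)>0$ and $\eta_0(y_1)<M$. Finally, with $s_0=s_{h_0}$ and $\pi=s_0^2/(e^{s_0}-1)$, assume that $b(y)=E(\pi Z\mid Y=y)/E(\pi\mid Y=y)$ has a Lipschitz version. The estimators $\wh h$ and $\wh h^*$ maximize $\Pn\log p_h$ and $\Pn^*\log p_h$. We verify the conditions of Theorem~\ref{donsker}, using the averaged likelihood ratio of \cite[Section 3.4.1]{vw96} and a submodel as in \cite[Section 25.11.1]{v98}.

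Take $m_h=\log\{(p_h+p_{h_0})/(2p_{h_0})\}$. Concavity of the logarithm gives \eqref{basic}. By Pinsker's inequality and the boundedness of $s_h$,
\[
-Pm_h\ge\tfrac12P\{F(s_h)-F(s_0)\}^2\gtrsim P(s_h-s_0)^2.
\]
Moreover,
\[
P(s_h-s_0)^2\gtrsim E\Big\{\frac{\eta(Y)}{\eta_0(Y)}-e^{(\theta_0-\theta)'Z}\Big\}^2\ge E\,\mathrm{Var}\big(e^{(\theta_0-\theta)'Z}\mid Y\big)\gtrsim\|\theta-\theta_0\|^2 .
\]
Since $|\eta-\eta_0|(Y)\lesssim|s_h-s_0|+\|\theta-\theta_0\|$, Condition M1 follows.

Choose a Lipschitz map $J:[0,M]\to\mathbb R^d$ with $J\circ\eta_0=b$ and $J(M)=0$. For small $t\in\mathbb R^d$, the map $a\mapsto a\{1-t'J(a)\}$ is increasing and fixes $0$ and $M$. Thus $(\theta+t,\eta\{1-t'J(\eta)\})$ stays in the parameter space when $\theta$ is interior. The derivative of the log likelihood along this path at $t=0$ is
\[
\psi_h=\{Z-J(\eta(Y))\}\,\frac{s_h}{F(s_h)}\,\{\Delta-F(s_h)\},
\]
where $s/F(s)$ is extended smoothly to $s=0$. This gives (iv) for small $\delta_0$.

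Both $m_h$ and $\psi_h$ are bounded, and are Lipschitz in $(\theta,\eta(Y))$ uniformly in the observation. This gives (ii). It also gives (i), because bounded monotone functions have $L_2$ bracketing entropy $O(1/\epsilon)$ \cite[Theorem 2.7.5]{vw96}. Next, Taylor expansion yields
\[
E(\psi_h\mid Y,Z)=-\pi\{Z-b(Y)\}\Big\{Z'(\theta-\theta_0)+\frac{\eta-\eta_0}{\eta_0}(Y)\Big\}+O\big(\|\theta-\theta_0\|^2+|\eta-\eta_0|^2(Y)\big).
\]
As $E[\pi\{Z-b(Y)\}\mid Y]=0$, we obtain (iii) with the positive definite matrix
\[
Q=E\,\pi\{Z-b(Y)\}\{Z-b(Y)\}'=P\psi_{h_0}\psi_{h_0}'.
\]

We conclude that $\wh\Sigma^*\to Q^{-1}$ in probability for every scheme satisfying W1--W5. For the Bayesian bootstrap and the schemes of Example 2, the moments of all orders are consistent.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
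\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

The map $x\mapsto1\wedge x$ is subadditive, and
\[
(S+S')^p1\{S+S'>2\lambda\}\le2^p\big(S^p1\{S>\lambda\}+S'^p1\{S'>\lambda\}\big).
\]
Hence $\U_p$ is closed under sums, constant multiples and domination. It contains every tight sequence that depends only on the data, and every sequence whose $p$-th powers are uniformly integrable under $P_{XW}$. Its members are tight under $P_{XW}$. We also have
\begin{equation}\label{dyadic}
\Lambda_p(S,2^J)\le2^p\sum_{j\ge J}E_X\big[1\wedge2^{jp}P_W(2^j<S\le2^{j+1})\big].
\end{equation}
The inequalities for $\GW$ used below are proved in Appendices~\ref{mult} and~\ref{shells}, independently of the rest.

\subsection{Proofs of Lemma~\ref{vitali} and Theorem~\ref{main}}
{\it Proof of Lemma~\ref{vitali}.} Assume (a). Write $g$ as a continuous function of compact support plus a remainder bounded by a fixed multiple of $\|x\|^p1\{\|x\|>\lambda\}$, where $\lambda\ge1$. Apply \eqref{dist} to the first part and let $\lambda\to\infty$ to get (b). Clearly (b) implies (c). Under (c), subtracting the bounded function $\|x\|^p\wedge a$ shows that $E_W(\|T_n^*\|^p-a)_+\to E(\|T\|^p-a)_+$ in probability. The limit vanishes as $a\to\infty$, and $x1\{x>2a\}\le2(x-a)_+$. This gives (a). $\Box$

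\medskip
{\it Proof of Theorem~\ref{main}.} Put $\rho^*=\rho(\wh h^*)$, $A_n=\sqrt n\{\rho^*\wedge(\rho^*)^\kappa\}$ and $\phi(\delta)=\delta\vee\delta^{2-\kappa}$. Define $r_j$ by $\sqrt n(r_j\wedge r_j^\kappa)=2^j$. Then $r_{j+1}\le2r_j$ and $\sqrt n\,r_j^2=2^j\phi(r_j)$. If $2^j<A_n\le2^{j+1}$, then $r_j<\rho^*\le2r_j$, and \eqref{basic} and M1 give
\[
\|\GW\|_{\N_{2r_j}}\ge\GW m_{\wh h^*}\ge\sqrt n(\rho^*)^2/K>2^j\phi(r_j)/K.
\]
By M2, the classes $\F_{n,j}=K\N_{2r_j}/\phi(r_j)$ satisfy $|\F_{n,j}|_q\le2K^2$. Lemma~\ref{sum} and \eqref{dyadic} therefore show that $A_n\in\U_p$. Taking $\F_{n,j}=\Psi$ shows in the same way that $\|\GW\|_\Psi\in\U_p$.

If $\rho^*\le\delta_0$, then $\sqrt n\|P\psi_{\wh h^*}\|\le K+\|\GW\|_\Psi$ by \eqref{score}, and we can apply M3. If $\rho^*>\delta_0$, then $\sqrt n\rho^*\le\delta_0^{1-\kappa}A_n$. In both cases,
\[
\sqrt n\|\wh\theta^*-\theta_0\|\lesssim1+\|\GW\|_\Psi+A_n,
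\]
so the left side belongs to $\U_p$. We have not used W5, so the argument also applies to the weights $W_{ni}\equiv1$ and gives $\sqrt n\|\wh\theta-\theta_0\|\in\U_p$. Hence $\|T_n^*\|\in\U_p$, and Lemma~\ref{vitali} applies. $\Box$

\subsection{Proof of Theorem~\ref{nec}}\label{pfnec}
We construct a nuisance coordinate $\delta$ whose estimate satisfies $\sqrt n\,\wh\delta^*\in\U_p$ only under W6$(p,q)$. We then let it enter $\theta$ on events of vanishing probability.

\medskip
{\it Step 1. The model.} Let $X=(U,V,(Y_i)_{i\in\mathbb Z})$ have independent coordinates, with $U,V$ standard normal and $P(Y_i>y)=y^{-q}$ for $y\ge1$. By the Borel--Cantelli lemma, we may restrict the sample space to sequences with $Y_i=O(|i|)$. For $\delta>0$ put
\[
F_\delta(X)=\delta\sup_iY_i\big(2^{-i}\delta\wedge2^i/\delta\big)^{1/2}.
\]
Then $F_\delta=O(\delta(1+|\log\delta|))$ at each sample point, and
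\begin{equation}\label{growth}
s^{1/2}F_\delta\le F_{s\delta}\le s^{3/2}F_\delta\quad(s\ge1),\qquad P(F_\delta>\delta y)\lesssim y^{-q}.
\end{equation}
The last bound is uniform in $\delta$ and follows from a union bound over $i$. Let $\mathcal S$ be the class of functions $\sum_{k=1}^N(\sqrt k-\sqrt{k-1})1_{\{z_k\}}$, where $N\ge1$ and $z_1,\ldots,z_N$ are distinct points of the sample space. Put
\[
\mathcal C_0=\{0\},\qquad \mathcal C_\delta=\delta\mathcal S\cup\{F_\delta1_{\{z\}}:z\text{ in the sample space}\}.
\]
All these functions have mean zero, since $P$ has no atoms.

The nuisance parameter is $\eta=(v,\delta,f)$, with $v\in\mathbb R$, $\delta\ge0$ and $f\in\mathcal C_\delta$. Let $\Theta=\mathbb R$, $\theta_0=0$, $\eta_0=(0,0,0)$ and $d(\eta,\eta_0)=|v|+\delta$. (This is an $\ell^1$ distance if $(\delta,f)$ is identified with $\delta$ times the unit vector indexed by $f$.) Given a function $\chi(v,\delta)\in[0,\delta]$, to be chosen in Step 4, define
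\begin{equation}\label{model}
m_h=uU-u^2/2+vV-v^2/2+f-\delta^2,\qquad u=\theta-\chi(v,\delta).
\end{equation}
Condition M1 holds because $|\theta|\le|u|+\delta$. The observations are almost surely distinct, so
\[
\|\G_k\|_{\N_r}\le2r|\G_kU|+r|\G_kV|+r+k^{-1/2}\max_{l\le k}F_r(X_l).
\]
By \eqref{growth}, $E_X\max_{l\le k}F_r(X_l)\lesssim rk^{1/q}$. Thus M2 holds with $\kappa=1$, and M3 is void.

\medskip
{\it Step 2. The estimators.} The maximization separates. We have $\wh u^*=\Pn^*U$ and $\wh v^*=\Pn^*V$, while $\wh\delta^*$ maximizes $\Gamma(\delta)-\delta^2$, where
\[
\Gamma(\delta)=\max_{f\in\mathcal C_\delta}\Pn^*f=\frac{\delta R_n}{\sqrt n}\vee\max_{l\le n}\frac{W_{nl}F_\delta(X_l)}n.
\]
By the properties of $F_\delta$, a maximizer exists and is positive. Take the largest, and put $D_n=\sqrt n\,\wh\delta^*$. This variable does not depend on $\chi$. It is tight under $P_{XW}$, by the bound on $A_n$ in the proof of Theorem~\ref{main} with $p=1$.

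For $s>1$, \eqref{growth} and maximality give $(s^{1/2}-1)\Gamma(\wh\delta^*)\le(s^2-1)(\wh\delta^*)^2$. Letting $s\downarrow1$, we get $\Gamma(\wh\delta^*)\le4(\wh\delta^*)^2$, and so $\Gamma(\delta)-\delta^2\le3(\wh\delta^*)^2$ for every $\delta$. Consequently $\Gamma(\delta)\ge4\delta^2$ implies $\wh\delta^*\ge\delta$. We apply this with $\delta=R_n/(4\sqrt n)$ and with $\delta=2^i$. Writing $Y_{il}$ for the coordinate $Y_i$ of $X_l$, we obtain, for $t=2^i\sqrt n$,
\begin{equation}\label{lower}
D_n\ge R_n/4,\qquad D_n\ge t\ \text{ on }\ \mathcal E_t=\Big\{\max_{l\le n}\wt W_{nl}Y_{il}\ge4tn^{1/q}\Big\}.
\end{equation}

\medskip
{\it Step 3. If $D_n\in\U_p$, then W6$(p,q)$ holds.} Since $R_n$ does not depend on the data, \eqref{lower} shows that $R_n^p$ is uniformly integrable. This finishes the case $p<q$.

Let $p\ge q$. Below, $t$ runs over the grid $\{2^i\sqrt n:i\in\mathbb Z\}$. The variables $L_t=t^pP_W(\mathcal E_t)$ are independent, because they involve different coordinates of the data. Summing a geometric series in \eqref{lower} gives $\sum_{t>\lambda}L_t\le2E_WD_n^p1\{D_n>\lambda\}$. By independence,
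\[
E_X\Big[1\wedge\sum_{t>\lambda}L_t\Big]\ge1-\prod_{t>\lambda}E_Xe^{-L_t}\ge1-\exp\Big\{-\frac12\sum_{t>\lambda}E_X(1\wedge L_t)\Big\}.
\]
Therefore
\begin{equation}\label{series}
\lim_{\lambda\to\infty}\limsup_n\sum_{t>\lambda}E_X(1\wedge L_t)=0.
\end{equation}

Suppose first that $p>q$. Put $S(u)=P_W(\wt W_{n1}>u)$ and $b(u)=uS(u)^{1/p}$. Let $0<u\le t$ and $S(u)\ge t^{-p}$. The event $\{\max_lY_{il}\ge4tn^{1/q}/u\}$ has probability at least $1-\exp\{-(u/4t)^q\}\gtrsim(u/t)^q$, and on it $L_t\ge t^pS(u)\ge1$. Taking the supremum over such $u$ yields
\[
E_X(1\wedge L_t)\gtrsim t^{-q}\int_0^\infty u^{q-1}1\{t\ge u\vee S(u)^{-1/p}\}\,du.
\]
Every interval $[x,2x)$ contains a grid point, so
\[
\sum_{t>\lambda}E_X(1\wedge L_t)\gtrsim\int_\lambda^\infty\{1\wedge b(u)\}^q\,\frac{du}u.
\]
If $b(u_0)>1$ for some $u_0\ge2\lambda$, then $b\ge1/2$ on $[u_0/2,u_0]$, and the integral is at least $2^{-q}\log2$. By \eqref{series}, this is impossible when $\lambda$ and then $n$ are large. Hence $\lim_\lambda\limsup_n\int_{2\lambda}^\infty b(u)^q\,du/u=0$, as required.

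Now suppose that $p=q$. By \eqref{R}, $n^{-1}\sum_l\wt W_{nl}^{\,q}\le(n^{-1}\sum_lW_{nl}^2)^{q/2}\le R_n^q$. Thus $\mu=1\vee\sup_nE_W\wt W_{n1}^{\,q}$ is finite. Fix a grid point $t>1$, and put
\[
B_l=\{\wt W_{nl}>t,\ \wt W_{nl}Y_{il}\ge4tn^{1/q}\},\qquad L=t^qP_W\Big(\bigcup_lB_l\Big)\le L_t.
\]
Given the weights, the events $B_l$ are independent, so
\[
P_X\Big(\bigcup_lB_l\Big)\ge\frac12\Big[1\wedge\frac1{(4t)^qn}\sum_l\wt W_{nl}^{\,q}1\{\wt W_{nl}>t\}\Big].
\]
Let $q'=q/(q-1)$. By W2, $n^{-1}\sum_l\wt W_{nl}^{\,q}1\{\wt W_{nl}\le t^{q'}\}\le t^q$. Keeping only these terms makes the minimum inactive, and gives
\begin{equation}\label{mean}
E_XL\gtrsim E_W\wt W_{n1}^{\,q}1\{t<\wt W_{n1}\le t^{q'}\}.
\end{equation}

We pass from $L$ to $1\wedge L$ by a second moment argument of the usual self-bounding type. Put $\pi_l=t^qP_W(B_l)$ and $L^{(l)}=t^qP_W(\bigcup_{k\ne l}B_k)$. These two variables are independent. Also $L\le\sum_l\pi_l$, $\pi_l\le\mu$ and $\sum_lE_X\pi_l\le\mu$. The events that only $B_l$ occurs are disjoint, so $\sum_l(L-L^{(l)})\le L$. Hence
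\[
E_XL^2\le\sum_lE_XL^{(l)}\,E_X\pi_l+\sum_lE_X(L-L^{(l)})\pi_l\le2\mu E_XL.
\]
Since $L\wedge4\mu\ge L-L^2/(4\mu)$, it follows that $E_X(1\wedge L)\ge E_XL/(8\mu)$.

Finally, for large $\lambda$ and $w>\lambda^{q'}$, at least $\lfloor q^{-1}\log_2w\rfloor\gtrsim\log w$ grid points $t>\lambda$ satisfy $t<w\le t^{q'}$. Summing \eqref{mean} gives
\[
\sum_{t>\lambda}E_X(1\wedge L_t)\gtrsim E_W\wt W_{n1}^{\,q}\log\wt W_{n1}\,1\{\wt W_{n1}>\lambda^{q'}\}.
\]
Each $\wt W_{n1}$ is bounded, so \eqref{series} gives the required uniform integrability.

\medskip
{\it Step 4. The choice of $\chi$.} If $\sqrt n|\wh v^*|\notin\U_p$, then by Lemma~\ref{vitali} the Gaussian mean model $m=\theta V-\theta^2/2$ already proves the theorem. So assume that $\sqrt n|\wh v^*|$, and hence also $\sqrt n|\wh u^*|$, belongs to $\U_p$.

Since W6$(p,q)$ fails, Step 3 provides $\epsilon>0$ such that $\limsup_n\Lambda_p(D_n,\lambda)>2\epsilon$ for every $\lambda$. For each integer $s\ge1$, the sequence $H_{n,s}=2s\sqrt n|\wh v^*|+4$ belongs to $\U_p$. We can therefore choose $\lambda_s\ge s$, and then $n_s\ge4n_{s-1}$ (with $n_0=1$), such that
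\[
\Lambda_p(D_{n_s},\lambda_s)>2\epsilon,\qquad\Lambda_p(H_{n_s,s},\lambda_s)<\epsilon.
\]
Define
\[
a(v)=\sum_{s\ge1}\big(|v|\wedge n_s^{-1/2}\big),\qquad\chi(v,\delta)=(\delta-a(v))_+,\qquad\chi_n^*=\sqrt n\,\chi(\wh v^*,\wh\delta^*).
\]

Given the weights, $\sqrt n\,\wh v^*$ is centered normal with variance $n^{-1}\sum_iW_{ni}^2$, which is tight and at least $1$. Since $a(v)/|v|\to\infty$ as $v\to0$, we have $\sqrt n\,a(\wh v^*)\to\infty$ in probability. But $D_n$ is tight. Thus $\wh\theta^*=\Pn^*U$ with probability tending to one. The same argument with unit weights gives $\wh\theta=\Pn U$ with probability tending to one. This proves \eqref{dist}.

At $n=n_s$ we have $\sqrt n\,a(\wh v^*)\le H_{n,s}/2$, and so $D_n\le2\chi_n^*\vee H_{n,s}$. It follows that $\Lambda_p(2\chi_{n_s}^*,\lambda_s)>\epsilon$ for all $s$, whence $\chi_n^*\notin\U_p$. On the other hand,
\[
\chi_n^*\le c|T_n^*|+\sqrt n|\wh\theta|+\sqrt n|\wh u^*|,
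\]
and the last two terms belong to $\U_p$. Therefore $|T_n^*|\notin\U_p$, and Lemma~\ref{vitali} completes the proof. $\Box$

\medskip
When $p<q$, only the bound $D_n\ge R_n/4$ was used in Step 3. We may then take $\mathcal C_\delta=\delta\mathcal S$, and the model satisfies $\sup_k(E_X\|\G_k\|_{\N_\delta}^s)^{1/s}\lesssim\delta$ for every $s\ge1$.

\subsection{Proof of Theorem~\ref{slow}}
Condition M2 weakens as $\kappa$ increases, so we may assume $\kappa<2$. Use the model \eqref{model} with $X=(U,V)$ and, for $\delta>0$,
\[
\mathcal C_\delta=\delta^{2-\kappa}\mathcal S,\qquad\chi(v,\delta)=\delta\,1\big\{|v|\le\delta^\kappa/\log(e+1/\delta)\big\}.
\]
As before, M1 holds. Condition M2 holds for all $q$ because $\|\G_k\|_{\N_r}\le2r|\G_kU|+r|\G_kV|+r^{2-\kappa}$. Now $\Gamma(\delta)=\delta^{2-\kappa}R_n/\sqrt n$, which gives $\sqrt n(\wh\delta^*)^\kappa=(1-\kappa/2)R_n$. Since $R_n$ is tight, the threshold for $|\wh v^*|$ in $\chi$ is $o_{P_{XW}}(n^{-1/2})$. Thus $\wh\theta^*=\Pn^*U$, and likewise $\wh\theta=\Pn U$, with probability tending to one. This proves \eqref{dist}.

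Since $R_n\ge1$, we have $\wh\delta^*\ge r_n=\{(1-\kappa/2)/\sqrt n\}^{1/\kappa}$. Put $\epsilon_n=(1-\kappa/2)/\log(e+1/r_n)$, which is of order $1/\log n$. Then $\chi(\wh v^*,\wh\delta^*)\ge r_n$ whenever $\sqrt n|\wh v^*|\le\epsilon_n$. Given the data, $\sqrt n\,\wh v^*$ is a normalized i.i.d.\ sum whose mean is $O_{P_X}(1)$ and whose variance tends to $1$. By the Berry--Esseen theorem, its distribution function is within $O_{P_X}(n^{-1/2})$ of the corresponding normal one. Hence $P_W(\sqrt n|\wh v^*|\le\epsilon_n)\ge\epsilon_n^2$ with probability tending to one. By Chebyshev's inequality,
\[
P_W(|\Pn^*U-\Pn U|>r_n/2)=O_{P_X}(n^{1/\kappa-1})=o_{P_X}(\epsilon_n^2).
\]
So, with probability tending to one, $E_W|T_n^*|^p\ge(\sqrt n\,r_n/2)^p\epsilon_n^2/2$. This bound tends to infinity because $\kappa>1$. $\Box$

\subsection{Proof of Theorem~\ref{sieve}}
Suppose that $E_X\|\G_k\|_\F\le1$ for $k\le n$, and let $b>0$ and $t\ge1$. Apply \eqref{cond} with $B=t^b$, $u=\sqrt t$ and $r=b+1$, and bound $\tau$ by Lemma~\ref{env}. All moments of $W_{n1}$, and by \eqref{R} of $R_n$, are bounded. Hence
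\begin{equation}\label{light}
E_X\big[1\wedge t^bP_W(\|\GW\|_\F>t)\big]\lesssim t^{-1/2}+t^bE_WW_{n1}^21\{W_{n1}>\sqrt t\}+t^{-1}E_WR_n^{b+1}\lesssim t^{-1/2}.
\end{equation}

Put $A_n=\rho(\wh h^*)/\delta_n$. On $\{2^j<A_n\le2^{j+1}\}$, $j\ge0$, the norm of $\GW$ over $\N_{2^{j+1}\delta_n}$ exceeds $\sqrt n\,\delta_n^24^j/K$. After division by the assumed maximal bound, this threshold is a constant multiple of $2^{j(2-\alpha)}$. By \eqref{light} with $b=p/(2-\alpha)$ and \eqref{dyadic}, $A_n\in\U_p$ for every $p$. The same then holds for every power of $A_n$.

Next put $B_n=\|\GW\psi_{\wh h^*}\|$ if $\rho(\wh h^*)\le\delta_0$, and $B_n=0$ otherwise. On $\{2^j<B_n\le2^{j+1},\ B_n>A_n^{2\beta}\}$ we have $\|\GW\|_{\Psi_\delta}>2^j$ for $\delta=2^{(j+1)/(2\beta)}\delta_n$. Here the normalized threshold is a constant multiple of $2^{j/2}$. The same argument shows that $B_n1\{B_n>A_n^{2\beta}\}$, and therefore $B_n$, belongs to every $\U_p$.

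If $\rho(\wh h^*)\le\delta_0$, then $\sqrt n\|\wh\theta^*-\theta_0\|\lesssim1+B_n+A_n^\beta$. Otherwise $A_n\gtrsim n^\gamma$, and $\sqrt n\|\wh\theta^*-\theta_0\|\lesssim\sqrt nA_n\lesssim A_n^{1+1/(2\gamma)}$. We conclude as in the proof of Theorem~\ref{main}. $\Box$

\subsection{Proof of Theorem~\ref{donsker}}
With $S(u)=P_W(W_{n1}>u)$, we have
\[
E_WW_{n1}^21\{W_{n1}>\lambda\}\le\lambda^2S(\lambda)+2\|W_{n1}\|_{2,1}\sup_{u\ge\lambda}uS(u)^{1/2}.
\]
So W3 and W4 make $W_{n1}^2$ uniformly integrable, and with it $\sigma_n^2=n^{-1}\sum_iW_{ni}^2$.

Let $\F$ be a Donsker class with a square integrable envelope. Put $\xi_i=\|\delta_{X_i}-P\|_\F$ and $\F_\epsilon=\{f-g:f,g\in\F,\ \mathrm{Var}(f-g)<\epsilon^2\}$. By \cite[Corollary 2.3.12]{vw96}, $\F$ is totally bounded in standard deviation, and $\lim_{\epsilon\downarrow0}\limsup_kE_X\|\G_k\|_{\F_\epsilon}=0$. For independent centered summands,
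\[
E\Big\|\sum_iY_i\Big\|^2\lesssim\Big(E\Big\|\sum_iY_i\Big\|\Big)^2+E\max_i\|Y_i\|^2
\]
by \cite[Proposition A.1.6]{vw96}. Apply this given the weights, and split the sum in \eqref{abel} at a fixed $k_0$. We get
\[
E_{XW}\|\GW\|_{\F_\epsilon}^2\lesssim E_WR_n^2\sup_{k>k_0}\big(E_X\|\G_k\|_{\F_\epsilon}\big)^2+\frac{k_0^2}nE_W\max_iW_{ni}^2+\frac1nE_{XW}\max_iW_{ni}^2\xi_i^2 .
\]
The last two terms tend to zero, because $W_{n1}^2$ and $W_{n1}^2\xi_1^2$ are uniformly integrable. Thus, by \eqref{R},
\begin{equation}\label{equi}
\lim_{\epsilon\downarrow0}\limsup_nE_{XW}\|\GW\|_{\F_\epsilon}^2=0.
\end{equation}

For a single $f$, we have $E_X(\GW f)^2\le\sigma_n^2Pf^2$. If $f$ is bounded, also $E_X(\GW f)^4\lesssim\sigma_n^4$. Using the first bound when $\sigma_n$ is large and the second otherwise shows that $(\GW f)^2$ is uniformly integrable. By approximation, this extends to $f\in L_2(P)$. Taking a finite $\epsilon$-net and using \eqref{equi}, we find that $\|\GW\|_\F^2$ is uniformly integrable under $P_{XW}$. All of this also holds for unit weights.

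By \eqref{basic} and M1, $\sqrt n\rho(\wh h^*)^2\le K\GW m_{\wh h^*}$. Use (iii) and (iv) when $\rho(\wh h^*)\le\delta_0$, and $\rho\le\rho^2/\delta_0$ otherwise. This gives
\[
\sqrt n\|\wh\theta^*-\theta_0\|\lesssim\|\GW\|_\Psi+\|\GW\|_{\mathcal M}.
\]
With the same bound for unit weights, we get $\|T_n^*\|\in\U_2$.

The first inequality of the last paragraph also gives $\rho(\wh h^*)\to0$ in probability. By (ii) and \eqref{equi}, it then gives $\sqrt n\rho(\wh h^*)^2=o_{P_{XW}}(1)$. Hence (ii)--(iv) and \eqref{equi} yield
\[
\sqrt n\,Q(\wh\theta^*-\theta_0)=\GW\psi_{h_0}+o_{P_{XW}}(1),\qquad\sqrt n\,Q(\wh\theta-\theta_0)=\G_n\psi_{h_0}+o_{P_X}(1).
\]
Now \eqref{dist} follows from the case of sample means, and Lemma~\ref{vitali} gives moment consistency of order $2$. Finally, M2 and M3 hold with $\kappa=q=2$, so the last assertion follows from Theorem~\ref{main}. $\Box$

\subsection{The Conditional Multiplier Inequality}\label{mult}
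In this subsection $\F$ is a class with $E_X\|\G_k\|_\F\le1$ for all $k\le n$. We write $\|\cdot\|$ for $\|\cdot\|_\F$, and put $Z_i=\delta_{X_i}-P$, $\xi_i=\|Z_i\|$ and $\tau(y)=P_X(\xi_1>y)$, with $\tau(\infty)=0$. The first lemma is a finite sample form of the classical weak $L_2$ bound; compare \cite[Chapter 10]{lt91}.

\begin{lemma}\label{env}
We have $\tau(y)\le32/y^2+4/(y\sqrt n)$. In particular, $\tau(y)\le32/y^2$ if $E_X\|\G_k\|\le1$ for all $k$.
\end{lemma}

{\it Proof:} Let $\varepsilon_i$ be random signs. By Jensen's inequality and symmetrization, for $k\le n$,
\[
E\max_{i\le k}\xi_i\le E\Big\|\sum_{i\le k}\varepsilon_iZ_i\Big\|\le2\sqrt k.
\]
Thus $\{1-\tau(y)\}^k\ge1-2\sqrt k/y$, which implies $k\tau(y)\le4\sqrt k/y\le1$ when $y\ge4\sqrt k$. For $y>4\sqrt n$, take $k=n$. For $4\le y\le4\sqrt n$, take $k=\lfloor y^2/16\rfloor\ge y^2/32$. For $y<4$ the claim is trivial. $\Box$

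\begin{lemma}\label{key}
For every $r\ge1$ there are constants $\epsilon,C>0$, depending only on $r$, such that for all $t,u,B>0$,
\begin{equation}\label{joint}
P_{XW}(\|\GW\|>t)\le E_W\Big[1\wedge\Big\{\sum_i\tau\Big(\frac{\epsilon t\sqrt n}{W_{ni}}\Big)+C\Big(\frac{R_n}t\Big)^r\Big\}\Big]
\end{equation}
and
\begin{multline}\label{cond}
E_X\big[1\wedge BP_W(\|\GW\|>t)\big]\\
\le n\tau\Big(\frac{\epsilon t\sqrt n}u\Big)+BnE_W\Big[\tau\Big(\frac{\epsilon t\sqrt n}{W_{n1}}\Big)1\{W_{n1}>u\}\Big]+CBE_W\Big[1\wedge\Big(\frac{R_n}t\Big)^r\Big].
\end{multline}
\end{lemma}

{\it Proof:} Fix the weights. By W2, $\GW$ is the sum of the independent centered terms $Y_i=W_{ni}Z_i/\sqrt n$. Ordering the weights and summing by parts,
\begin{equation}\label{abel}
E_X\|\GW\|\le\sum_{k=1}^n(W_{(k)}-W_{(k+1)})\sqrt{k/n}\;E_X\|\G_k\|\le R_n .
\end{equation}
Choose an integer $N$ with $2^N\ge r$, and put $\epsilon=4^{-N}$ and $\lambda=\epsilon t$. Let $Y_i'=Y_i1\{\|Y_i\|\le\lambda\}$. Let $M$ and $M'$ be the largest norms of the partial sums of the $Y_i$ and of the $Y_i'$. If $M\le\lambda/2$, no term is truncated and $M'=M$. So, by Doob's inequality and \eqref{abel},
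\[
P_X(M'>\lambda)\le P_X(M>\lambda/2)\le1\wedge(2R_n/\lambda).
\]
The Hoffmann-J{\o}rgensen inequality for independent, not necessarily symmetric, summands \cite[Proposition 6.7]{lt91} states that
\[
P_X(M'>3s+s')\le P_X(M'>s)^2+P_X\big(\max_i\|Y_i'\|>s'\big),\qquad s,s'>0.
\]
Hence $P_X(M'>4s)\le P_X(M'>s)^2$ for $s\ge\lambda$. After $N$ iterations,
\[
P_X(M'>t)\le\{1\wedge(2R_n/\lambda)\}^{2^N}\le C\{1\wedge(R_n/t)^r\}.
\]
Now \eqref{joint} follows from the inclusion
\[
\{\|\GW\|>t\}\subset\{M'>t\}\cup\bigcup_i\{W_{ni}\xi_i>\lambda\sqrt n\}.
\]

For \eqref{cond}, consider $\Omega=\{\max_i\xi_i\le\lambda\sqrt n/u\}$. This event depends only on the data, so the left side of \eqref{cond} is at most
\[
P_X(\Omega^c)+BP_{XW}(\Omega,\ \|\GW\|>t).
\]
On $\Omega$, only indices with $W_{ni}>u$ can contribute to the union above. Union bounds and W1 complete the proof. $\Box$

\subsection{Summation over Shells}\label{shells}
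\begin{lemma}\label{sum}
Assume W1, W2 and W6$(p,q)$, and let $\sup_{n,j}|\F_{n,j}|_q<\infty$. Then
\[
\lim_{J\to\infty}\limsup_n\sum_{j\ge J}e_{n,j}=0,\quad\text{where }e_{n,j}=E_X\big[1\wedge2^{jp}P_W(\|\GW\|_{\F_{n,j}}>2^j)\big].
\]
\end{lemma}

{\it Proof:} We divide the classes by a common bound on their sizes. Then Lemma~\ref{key} applies with $\tau(y)\le y^{-q}$ and with $t$ a constant multiple of $2^j$. For $r>p$ and $a>0$, summation of geometric series gives
\begin{equation}\label{Rsum}
\sum_{j\ge J}2^{jp}E_W\big[1\wedge(R_n/2^j)^r\big]\lesssim a^r2^{-J(r-p)}+E_WR_n^p1\{R_n>a\}.
\end{equation}
Since $R_n^p$ is uniformly integrable, the left side tends to zero as $J\to\infty$, uniformly in $n$.

Suppose that $p<q$. By \eqref{R}, $\sum_i(W_{ni}/\sqrt n)^q\le R_n^q$. So \eqref{joint} with $r=q$ gives $e_{n,j}\lesssim2^{jp}E_W[1\wedge(R_n/2^j)^q]$, and \eqref{Rsum} finishes the proof.

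For $p\ge q$, write $\wt W=\wt W_{n1}$. Apply \eqref{cond} with $B=2^{jp}$, $r=p+1$ and $u=n^{1/2-1/q}u_j$, where the $u_j>0$ are at our disposal. In view of \eqref{Rsum}, it remains to control
\[
\Xi=\sum_{j\ge J}\Big[2^{-jq}u_j^q+2^{j(p-q)}E_W\wt W^q1\{\wt W>u_j\}\Big].
\]

If $p=q$, take $u_j=2^{j/2}$. At most $2\log_2^+\wt W$ indices $j\ge1$ have $u_j<\wt W$. Thus
\[
\Xi\lesssim2^{-Jq/2}+E_W\wt W^q\log^+\wt W\,1\{\wt W>2^{J/2}\},
\]
which tends to zero uniformly in $n$.

If $p>q$, put $S(u)=P_W(\wt W>u)$ and take $u_j=\inf\{u\ge1:S(u)\le2^{-jp}\}$. Splitting the range of $\wt W$ at these quantiles gives
\[
E_W\wt W^q1\{\wt W>u_j\}\le\sum_{l\ge j}u_{l+1}^q2^{-lp}.
\]
Interchanging the sums, we obtain $\Xi\lesssim\sum_{j\ge J}2^{-jq}u_j^q$. For every $\lambda\ge1$,
\[
u_j^q\le\lambda^q+\int_\lambda^\infty qu^{q-1}1\{2^{-j}<S(u)^{1/p}\}\,du.
\]
Therefore
\[
\Xi\lesssim2^{-Jq}\lambda^q+\int_\lambda^\infty u^{q-1}S(u)^{q/p}\,du.
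\]
Let $n$, then $J$, and then $\lambda$ tend to infinity. $\Box$

\end{document}
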